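# The Complexity of Bidding Games, With and Without Charging

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a bidding game, two players bid for the right to move a token on a graph. The central computational problem is to find the threshold budget above which a player wins. For the classical Richman games, we prove that this problem is polynomial-time equivalent to solving simple stochastic games. For the bidding games with charging of Avni, Goharshady, Henzinger and Mallik, we prove that thresholds exist for all Borel objectives, and we determine the exact complexity of the standard objectives under Richman bidding. Safety is NP-complete, reachability is coNP-complete, parity with $k\ge2$ priorities is complete for the $k$-th level of the polynomial hierarchy, and parity, Rabin and Streett objectives are PSPACE-complete. All lower bounds also hold for poorman and taxman bidding.

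## 1. Introduction

Write $\theta_v$ for Player 1's threshold at a vertex $v$, and THRESH for the problem of deciding whether $\theta_v\le\frac12$. The tax rate $\tau\in[0,1]$ fixes the bidding mechanism: $\tau=0$ is Richman bidding and $\tau=1$ is poorman bidding. Definitions are in Section 2.

### Games without charging

Lazarus et al. [11, 12] showed that Richman games are equivalent to *random-turn games*, in which a fair coin decides who moves. These are a special class of Condon's simple stochastic games (SSGs) [9]. Hence THRESH is in NP ∩ coNP [3], and a recent algorithm [16] solves it in quasipolynomial time. For out-degree two it is in P.

The complexity for general graphs has been open since the 1990s. Avni, Jecker and Žikelić [4] write: "It is possible that solving random-turn games is in P and it is possible that it is as hard as solving general stochastic games". Two papers from 2026 bear on this question.

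- Asadi et al. [1] obtain an equivalence with SSGs after adding player-owned vertices to the model. They leave pure bidding games open.
- Bahmani et al. [6] show that, unless NL = P, no logspace translation from stochastic games to random-turn games preserves values exactly.

We prove that pure bidding games are as hard as SSGs. Our reduction preserves values only up to an exponentially small error, so it is consistent with [6].

**Theorem 1.** *For every $\tau$, the SSG value problem reduces in polynomial time (many-one) to THRESH for reachability games with no charges and out-degree at most three. For $\tau=0$ the two problems are polynomial-time equivalent.*

### Games with charging

Avni et al. [2] introduced charges, which replenish the budgets during play. They proved that thresholds exist for reachability, safety, Büchi and co-Büchi objectives. They asked three questions:

1. Does the theory extend to parity, Rabin, Streett and mean-payoff objectives?
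2. Is Richman THRESH in NP ∩ coNP?
3. Is there still a connection with stochastic games?

**Theorem 2.** *For every $\tau$, every bidding game with charging and a Borel objective has thresholds. If $\tau=0$, the charges are rational and the objective is also prefix-independent, then the thresholds are rational, with bit size polynomial in the size of the arena.*

Both parts apply to mean-payoff conditions.

**Theorem 3.** *For Richman games with charging, THRESH has the following complexity.*

| Objective | Previously known [2] | This paper |
|---|---|---|
| Safety | in NP | NP-complete |
| Reachability | in coNP | coNP-complete |
| Büchi / co-Büchi | in the second level of PH | $\Sigma_2^P$-complete / $\Pi_2^P$-complete |
| Parity, $k\ge2$ consecutive priorities, largest even / odd | existence of thresholds open for $k\ge 3$ | $\Sigma_k^P$-complete / $\Pi_k^P$-complete |
| Parity | existence of thresholds open | PSPACE-complete |
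| Rabin / Streett | NP-hard / coNP-hard, no upper bound | PSPACE-complete |

*The lower bounds hold for every $\tau$, for out-degree at most three, and under the promise $\theta_v\in\{0,1\}$. For $\tau=0$ they hold with all charges in $\{0,1\}$. For rational $\tau>0$, parity with a fixed number of priorities is in PSPACE.*

So, unless NP = coNP, games with charging are not in NP ∩ coNP and have no polynomial-time reduction to SSGs. The last sentence of the theorem improves the 2EXPTIME bound of [2] for Büchi games.

In [2] the upper bounds are listed as $\Pi_2^P$ for Büchi and $\Sigma_2^P$ for co-Büchi. The Büchi threshold is a minimum of maxima, so "$\theta_v\le\frac12$" is an $\exists\forall$ statement. By Theorem 3, the two labels must be exchanged unless the hierarchy collapses.

### Methods and credit

There are three main new ingredients:

- a veto election that lets a bidding game compute a median (Section 3);
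- a translation argument showing that thresholds are determined by the linear equations they satisfy (Section 4);
- a simulation of quantifiers by one-dimensional fixed points (Section 6).

The auxiliary game in Section 4 follows Martin's proof of Blackwell determinacy [15]. Section 5 combines Zielonka's recursion [18] with the frugal objectives of [2, 5]. Section 6 uses the familiar tent-map encoding of bits and a real-valued version of the dual-rail trick for monotone circuits [10]. For recent determinacy results on multiplayer bidding games, see [7].

## 2. Preliminaries

An *arena* is a finite directed graph on a set $V$, with nonempty successor sets $S(v)$ and charges $R_1(v),R_2(v)\ge0$. Put $\rho_v=1+R_1(v)+R_2(v)$. In computational problems, charges are rationals written in binary.

In a configuration $(v,B)$, the token is at $v$, Player 1 has budget $B\in[0,1]$, and Player 2 has $1-B$. A round first charges Player 1's budget to $B'=(B+R_1(v))/\rho_v$. The players then simultaneously bid at most $B'$ and $1-B'$ respectively, and the higher bidder moves the token. Ties are broken by any fixed rule. If the winning bid is $b$, Player 1's new budget is

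$$\mathrm{win}(B',b)=\frac{B'-b}{1-\tau b}\qquad\text{or}\qquad \mathrm{lose}(B',b)=\frac{B'+(1-\tau)b}{1-\tau b},$$

according as he won or lost the bidding. (If $\tau=b=1$, the budgets are unchanged.) Both functions increase strictly with $B'$. The first is nonincreasing in $b$ and the second is nondecreasing in $b$.

An *objective* is a set $\varphi$ of infinite paths, those won by Player 1. It is *prefix-independent* if deleting the first vertex of a path never changes the winner. In a parity game, Player 1 wins if the largest priority seen infinitely often is even.

A number $\theta_v\in[0,1]$ is the *threshold* at $v$ if Player 1 has a winning strategy from $(v,B)$ whenever $B>\theta_v$, and Player 2 has one whenever $B<\theta_v$. There is at most one such number. We write $\mathbf 0$ and $\mathbf 1$ for uncharged absorbing vertices won by Player 1 and Player 2 respectively. Their thresholds are $0$ and $1$.

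For $0\le m\le M\le1$, put $D=2-\tau+\tau(M-m)\ge1$ and

$$P(m,M)=\frac{(1-\tau)m+M}{D}=m+\omega\,(M-m),\qquad \omega=\frac{1-\tau m}{D}.$$

Direct computation gives

$$\omega-\tfrac12=\frac{\tau(1-m-M)}{2D},\qquad\text{and}\qquad 0<\omega<1\ \text{ if } m<M. \tag{1}$$

The partial derivatives of $P$ are $(2-\tau)(1-\tau+\tau M)/D^2$ and $(2-\tau)(1-\tau m)/D^2$, both nonnegative.

Write $[t]=\min(1,\max(0,t))$. For $x\in[0,1]^V$ define

$$F_v(x)=\Big[\rho_v\,P\Big(\min_{u\in S(v)}x_u,\ \max_{u\in S(v)}x_u\Big)-R_1(v)\Big].$$

The map $F$ is continuous and monotone, and it fixes the all-zero and all-one vectors. Vectors are compared coordinatewise. The next lemma is the basic step of [2, 12].

**Lemma 4.** *From $(v,B)$ with $B>F_v(x)$, Player 1 can force the next configuration $(u,\tilde B)$ to satisfy $\tilde B>x_u$. If $B<F_v(x)$, Player 2 can force $\tilde B<x_u$.*

*Proof.* Let $m,M$ be the extreme values of $x$ on $S(v)$, let $P=P(m,M)$, and let $b=(M-m)/D$. Then

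$$P-b=\frac{(2-\tau)m}{D},\qquad 1-P-b=\frac{(2-\tau)(1-M)}{D},\qquad 1-\tau b=\frac{2-\tau}{D}.$$

Hence $b\le\min(P,1-P)$, $\mathrm{win}(P,b)=m$ and $\mathrm{lose}(P,b)=M$.

If $B>F_v(x)$, then $B'>P$. Player 1 bids $b$ and chooses a successor minimizing $x$. His new budget exceeds $m$ if he wins the bidding and exceeds $M$ if he loses it.

If $B<F_v(x)$, then $B'<P$. Player 2 bids $b$ and chooses a successor maximizing $x$. Player 1's new budget is below $M$ if she wins the bidding and below $m$ if she loses it. ∎

## 3. Pure bidding games are as hard as stochastic games

There are no charges in this section. We use the standard fact that thresholds for reaching an absorbing target exist and satisfy $\theta=F(\theta)$. It is also a special case of Proposition 7.

### 3.1 The veto gadget

A Richman vertex averages its largest and smallest successors. An SSG also needs maxima and minima. On $[0,1]$ both are medians:

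$$\max(x,y)=\operatorname{med}(x,y,1),\qquad \min(x,y)=\operatorname{med}(x,y,0).$$

To compute a median, we hold an election among three candidates. In each of $N$ rounds, the mover casts one veto. A candidate with the fewest vetoes is elected.

Formally, the *veto gadget* with inputs $u_1,u_2,u_3$ has a state for each $(i_1,i_2,i_3)\in\mathbb N^3$ with sum at most $N$. Its root is $(0,0,0)$. A state with sum less than $N$ has three successors, obtained by incrementing one coordinate. A state with sum $N$ has the single successor $u_j$, where $j$ is the first index minimizing $i_j$.

**Lemma 5.** *Let $x$ assign values in $[0,1]$ to the states and inputs. Suppose that each state with sum $N$ has the value of its successor, and that every other state $v$ satisfies*

$$\Big|x_v-\tfrac12\Big(\min_{S(v)}x+\max_{S(v)}x\Big)\Big|\le\eta. \tag{2}$$

*Then the value of the root is within $e^{-N/18}+N\eta$ of $\mu=\operatorname{med}(x_{u_1},x_{u_2},x_{u_3})$.*

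*Proof.* Let $u_j$ be an input of least value, so the other two have value at least $\mu$. Put

$$\pi(i,r)=\Pr\big[\,i+\mathrm{Bin}(r,\tfrac12)\le N/3\,\big].$$

This is nonincreasing in $i$. We show by induction on $r$ that a state $v$ with sum $N-r$ and $j$-th coordinate $i$ satisfies

$$x_v\ge\mu-\pi(i,r)-r\eta .$$

Let $r=0$. If $i>N/3$, then candidate $j$ is not elected, so $x_v\ge\mu$. Otherwise $\pi(i,0)=1$ and the bound is trivial.

Let $r>0$. The successor that increments coordinate $j$ has value at least $\mu-\pi(i+1,r-1)-(r-1)\eta$. Every successor has value at least $\mu-\pi(i,r-1)-(r-1)\eta$. The bound follows from (2), since $\pi(i,r)$ is the average of $\pi(i+1,r-1)$ and $\pi(i,r-1)$.

Hoeffding's inequality gives $\pi(0,N)\le e^{-N/18}$, which proves the lower bound at the root. For the upper bound, apply the same argument to $1-x$. ∎

### 3.2 Proof of Theorem 1

An SSG has max, min and average vertices with two successors each, and two sinks of values $0$ and $1$. The value problem asks whether $\mathrm{val}_s>\frac12$ at the start vertex $s$. We use three facts from Condon [9].

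- The problem reduces in polynomial time to *stopping* games, in which a sink is reached almost surely from every vertex under every pair of strategies.
- The value of each non-sink vertex is the max, min or average of the values of its successors, according to its type.
- With $n_0$ vertices, all values are rationals with denominator at most $4^{n_0}$.

**Step 1: create a gap.** Take a stopping game and put $\gamma=4^{-n_0-1}$. If $\mathrm{val}_s>\frac12$, then $\mathrm{val}_s\ge\frac12+2\gamma$. Add an acyclic chain of $O(n_0)$ average vertices with value $\frac12-\gamma$, and a new start vertex that averages this chain with $s$.

We obtain a stopping game with $n=O(n_0)$ vertices whose start vertex, again called $s$, satisfies $|\mathrm{val}_s-\frac12|\ge\gamma/2$. Now exchange max with min, and exchange the sinks. This replaces $\mathrm{val}$ by $1-\mathrm{val}$, so the yes-instances become those with $\mathrm{val}_s<\frac12$.

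**Step 2: build the bidding game.** The parameter $N$ is chosen in Step 4. Start with $\mathbf 0$, which is Player 1's target, and $\mathbf 1$. Add a vertex $h$ with these two successors, so that $\theta_h=P(0,1)=\frac12$.

Put $c_0^-=\mathbf 0$ and $c_0^+=\mathbf 1$. For $j<N$, let $c_{j+1}^\pm$ have successors $c_j^\pm$ and $h$. The threshold of $c_j^\pm$ is $\frac12\pm\eta_j$, where

$$\eta_0=\tfrac12,\qquad \eta_{j+1}=\frac{\eta_j}{2}\cdot\frac{2-\tau}{2-\tau+\tau\eta_j}.$$

Thus $\eta:=\eta_N$ satisfies $0<\eta\le2^{-N}$.

Add the SSG, identifying its 0-sink with $c_N^-$ and its 1-sink with $c_N^+$, and treat its other vertices as follows.

- An average vertex keeps its successors.
- A max vertex with successors $u,u'$ becomes the root of a veto gadget with inputs $u,u',c_N^+$.
- A min vertex with successors $u,u'$ becomes the root of a veto gadget with inputs $u,u',c_N^-$.

**Step 3: the thresholds almost solve the SSG.** Let $Z$ consist of the average vertices and all gadget states. Every vertex of $Z$ has a path to $\{c_N^-,c_N^+\}$. This holds because the SSG is stopping, each gadget state can reach some input, and each root can reach all its inputs.

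We claim that $|\theta_v-\frac12|\le\eta$ on $Z$. Suppose the maximum of $\theta$ on $Z$ exceeds $\frac12+\eta$. By the second part of (1), all successors of a maximizing vertex also attain this maximum. Following a path to $\{c_N^-,c_N^+\}$ gives a contradiction. The minimum is handled symmetrically.

Put $x_v=(\theta_v-\frac12+\eta)/(2\eta)$. Then $x\in[0,1]$ on $Z$, and $x$ equals $0$ and $1$ at the two SSG sinks. By (1), $|\omega-\frac12|\le\eta$ at every vertex of $Z$, so $x$ satisfies (2) there. By Lemma 5, $x$ satisfies every equation of the SSG up to the error

$$\varepsilon=e^{-N/18}+N2^{-N}.$$

**Step 4: an almost-solution is close to the value.** Let $d=x-\mathrm{val}$ on the SSG vertices. At each max vertex, choose a successor maximizing $x$. At each min vertex, choose a successor minimizing $\mathrm{val}$. In the resulting Markov chain, $d$ vanishes at the sinks, and elsewhere

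$$d_v\le\varepsilon+\mathbb E[d_{\text{next vertex}}].$$

The game is stopping, so from any vertex the chain reaches a sink within $n$ steps with probability at least $2^{-n}$. Its expected absorption time is therefore at most $n2^n$, and $d\le n2^n\varepsilon$. Exchanging the roles of $x$ and $\mathrm{val}$ gives $-d\le n2^n\varepsilon$.

Choose $N=O(n)$ with $n2^n\varepsilon<\gamma/2$. Then

$$\theta_s\le\tfrac12\iff x_s\le\tfrac12\iff\mathrm{val}_s<\tfrac12 .$$

The bidding game has $O(n^4)$ vertices and out-degree at most three.

**The converse** for $\tau=0$ is known. The number $1-\theta_v$ is the value of the random-turn game [3, 11], which is an SSG of polynomial size. The shift in Step 1, with $\frac12+\gamma$ in place of $\frac12-\gamma$, turns the question "value $\ge\frac12$" into a strict comparison. ∎

## 4. Thresholds for all Borel objectives

From now on charges are allowed.

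### 4.1 The claim game

Fix a Borel objective $\varphi$. The *claim game* is a turn-based game between Prover and Refuter. Its positions are pairs $(v,p)$ with $p\in[0,1)$. A round has two steps.

1. Prover announces $y\in[0,1]^V$ with $F_v(y)\le p$.
2. Refuter picks $u\in S(v)$ with $y_u<1$, and play continues from $(u,y_u)$.

Prover wins if the resulting path lies in $\varphi$.

Prover can always announce $y=0$. Refuter always has a reply, since otherwise $F_v(y)=1>p$. The path depends continuously on the play. So the game is determined by Martin's theorem that turn-based games with Borel winning sets are determined, which holds for arbitrary sets of moves [14; 13, Theorem 20.5].

**Lemma 6.** *If Prover wins from $(v,p)$, then Player 1 wins the bidding game from $(v,B)$ for all $B>p$. If Refuter wins from $(v,p)$, then Player 2 wins from $(v,B)$ for all $B<p$.*

*Proof.* Each player simulates a play of the claim game along the path of the bidding game.

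Player 1 keeps his budget above the current claim. If Prover's winning strategy announces $y$, then $B>p\ge F_v(y)$. By Lemma 4, Player 1 forces a configuration $(u,\tilde B)$ with $\tilde B>y_u$. In particular $y_u<1$, so $u$ is a legal reply and the simulation continues.

Player 2 keeps Player 1's budget below the current claim. Fix Refuter's winning strategy and the current simulated history, ending in $(v,p)$. Let $z_u$ be the supremum of $y_u$ over all legal announcements $y$ that the strategy answers with $u$. Put $z_u=0$ if there are none.

We claim that $F_v(z)\ge p$. Otherwise, by continuity, $y=\min(z+\epsilon,1)$ is legal for some $\epsilon>0$. The answer $u$ has $y_u<1$, so $y_u=z_u+\epsilon$. This contradicts the definition of $z_u$.

Thus $B<F_v(z)$, and Player 2 can force a configuration $(u,\tilde B)$ with $0\le\tilde B<z_u$. Some legal $y$ answered by $u$ has $y_u>\tilde B$. She extends the simulation by $y$ and $u$. ∎

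**Proposition 7.** *Thresholds exist. Prover wins from $(v,p)$ if $p>\theta_v$, and loses if $p<\theta_v$. If $\varphi$ is prefix-independent, then also:*

*(a) $\theta=F(\theta)$.*

*(b) From $(v,B)$ with $B>\theta_v$, Player 1 can win while ensuring $\tilde B>\theta_u$ in every later configuration $(u,\tilde B)$. The same holds for Player 2 with both inequalities reversed.*

*Proof.* Let $\theta_v$ be the infimum of the $p$ for which Prover wins from $(v,p)$, with $\inf\emptyset=1$. If $B>\theta_v$, Prover wins for some $p<B$. If $B<\theta_v$, Refuter wins for every $p\in(B,\theta_v)$. By Lemma 6, $\theta_v$ is the threshold. Refuter cannot win for any $p>\theta_v$, since both players would then win from budgets in $(\theta_v,p)$.

For (a), Lemma 4 and prefix-independence show that $F_v(\theta)$ is also a threshold at $v$.

For (b), prefix-independence implies that every position reached under a winning strategy of the claim game is again winning for the same player. So Player 1's simulation maintains $\tilde B>p\ge\theta_u$, and Player 2's maintains $\tilde B<p\le\theta_u$. ∎

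### 4.2 Richman thresholds are rational

Let $\tau=0$. Let $L_v$ consist of the constant functions $0$ and $1$ and the affine functions

$$x\mapsto \tfrac{\rho_v}{2}(x_u+x_{u'})-R_1(v),\qquad u,u'\in S(v).$$

The formula for $F_v$ defines a continuous function on all of $\mathbb R^V$, which agrees at every point with some member of $L_v$. For $\ell\in L_v$, call the equation $x_v=\ell(x)$ *tight* if $\theta$ satisfies it.

**Proposition 8.** *For a prefix-independent Borel objective, $\theta$ is the only solution of the tight equations.*

*Proof.* Suppose $\theta+e$ is another solution. We may multiply $e$ by any nonzero scalar, so assume $e_v>0$ for some $v$. If $\theta_u\in\{0,1\}$, then $x_u=\theta_u$ is tight, so $e_u=0$.

Choose $\eta>0$ with two properties:

- $2\eta<\theta_u<1-2\eta$ whenever $0<\theta_u<1$;
- at every $x$ with $\|x-\theta\|_\infty\le2\eta$, each $F_w$ agrees with a member of $L_w$ whose equation is tight.

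The second is possible by continuity. Scale $e$ so that $\|e\|_\infty<\eta$.

Every $\ell\in L_w$ with a tight equation satisfies $\ell(x-te)=\ell(x)-te_w$. So for $\|x-\theta\|_\infty\le\eta$, the continuous function $t\mapsto F_w(x-te)+te_w$ takes finitely many values on $[0,1]$, and is therefore constant. Hence

$$F_w(x-e)=F_w(x)-e_w\qquad\text{whenever }\|x-\theta\|_\infty\le\eta. \tag{3}$$

Pick $p_0\in(\theta_v,\theta_v+e_v)$. Prover wins from $(v,p_0)$. We show that he also wins from $(v,p_0-e_v)$, which contradicts Proposition 7.

He simulates a winning strategy from $(v,p_0)$. When the simulated position is $(w,p)$, the real position will be $(w,p-e_w)$.

Suppose the simulated strategy announces $y$. For $u\in S(w)$, either $y_u=1$ or $(u,y_u)$ is winning for Prover, so $y_u\ge\theta_u$. The other coordinates of $y$ are irrelevant, and we set them equal to those of $\theta$. Put $\bar y=\min(y,\theta+\eta)$. In the real game Prover announces $\bar y-e$. This vector lies in $[0,1]^V$ by the choice of $\eta$. It is legal because, by (3),

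$$F_w(\bar y-e)=F_w(\bar y)-e_w\le p-e_w .$$

Let Refuter reply with $u$. There are two cases.

- If $y_u\ge\theta_u+\eta$, the new real claim is $\theta_u+\eta-e_u>\theta_u$. Prover abandons the simulation and wins from this position.
- Otherwise the new real claim is $y_u-e_u$. We have $y_u<1$: either $e_u=0$ and this follows from the legality of the reply, or $y_u<\theta_u+\eta<1$. So $u$ is also legal in the simulation, which continues from $(u,y_u)$.

If the simulation is never abandoned, the real path equals the simulated one, which lies in $\varphi$. ∎

Choose $|V|$ independent tight equations. They determine $\theta$, and Cramer's rule bounds its bit size by a polynomial. Together with Proposition 7, this proves **Theorem 2**.

## 5. A recursion for thresholds, and the upper bounds

Fix a prefix-independent Borel objective $\varphi$ and any $\tau$.

For $U\subseteq V$ and $a\in[0,1]^V$, define a game $G(U,a)$ by *freezing* each $u\notin U$ at $a_u$. This means giving $u$ two fresh sinks $\mathbf 0,\mathbf 1$ as its only successors, and charges $(1-a_u,a_u)$. Its threshold is then $2\cdot\frac12-(1-a_u)=a_u$. Paths that stay in $U$ are judged by $\varphi$.

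Let $\Theta_U(a)\in[0,1]^V$ be the threshold vector of $G(U,a)$. It depends only on the values of $a$ outside $U$, agrees with $a$ there, and satisfies $x_v=F_v(x)$ on $U$. Also $\Theta_\emptyset(a)=a$ and $\Theta_V(a)=\theta$. Proposition 7(b) gives the following.

> **(∗)** From $(v,B)$ with $B>\Theta_U(a)_v$, Player 1 can ensure that the play either stays in $U$ and is won by him, or first lies outside $U$ in a configuration $(u,\tilde B)$ with $\tilde B>a_u$. The same holds for Player 2 with both inequalities reversed.

**Lemma 9.** *Let $W_1,\dots,W_r$ be nonempty subsets of $U$, with $r\ge1$. Suppose Player 1 wins every path in $U$ that visits each $W_i$ infinitely often. Then $\Theta_U(a)$ is the least $x\in[0,1]^V$ satisfying*

$$x=a\text{ outside }U,\qquad x\ge F(x)\text{ on }U,\qquad x\ge\Theta_{U\setminus W_i}(x)\text{ for all }i. \tag{4}$$

*If instead Player 2 wins all such paths, then $\Theta_U(a)$ is the greatest $x$ satisfying (4) with the inequalities reversed.*

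*Proof.* The two statements are symmetric, so we prove the first.

Let $x$ satisfy (4), and let $B>x_v$. Player 1 plays in phases, cycling through $i=1,\dots,r$. Each phase starts with his budget above the value of $x$ at the current vertex. In phase $i$ he follows (∗) for $\Theta_{U\setminus W_i}(x)$. There are three possible outcomes.

- The play stays in $U\setminus W_i$ forever, and he wins.
- It reaches some $u\notin U$ with budget above $a_u$, and he wins.
- It reaches some $u\in W_i$ with budget above $x_u\ge F_u(x)$. He plays one round by Lemma 4 and starts the next phase.

If there are infinitely many phases, the play stays in $U$ and visits every $W_i$ infinitely often, so he wins. Hence $\Theta_U(a)\le x$.

It remains to show that $x=\Theta_U(a)$ satisfies (4). Only the last condition needs proof. Let $B<\Theta_{U\setminus W_i}(x)_v$. By (∗), Player 2 either wins inside $U\setminus W_i$ or reaches some $(u,\tilde B)$ with $\tilde B<x_u$, from which she wins $G(U,a)$. So she wins $G(U,a)$ from every such $(v,B)$. This gives $\Theta_{U\setminus W_i}(x)_v\le x_v$. ∎

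### Upper bounds in Theorem 3

Let $\tau=0$ and $n=|V|$. We treat any objective whose winner depends only on the set of vertices visited infinitely often, and can be computed from that set in polynomial time. This includes parity, Rabin and Streett objectives.

**Size of the numbers.** Let $d$ be twice the product of the denominators of all charges. Put $A=d(1+\max_v\rho_v)$ and $K=n!\,A^n$.

Suppose the entries of $a$ have common denominator $q$. Apply Proposition 8 to $G(U,a)$ and substitute the known values outside $U$. The tight equations of the vertices in $U$ then determine $\Theta_U(a)$ on $U$. Multiplied by $d$, they have integer coefficients of absolute value at most $A$, and right-hand sides in $\frac1q\mathbb Z$. By Cramer's rule, $\Theta_U(a)$ has a common denominator $q\Delta$ for some integer $1\le\Delta\le K$.

Call $x\in[0,1]^V$ a *candidate* if it agrees with $a$ outside $U$ and has a common denominator of this form.

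**The algorithm.** We decide whether $\Theta_U(a)\in Q$, where $Q$ has the form $\{y:y\le c\}$ or $\{y:y\not\ge c\}$. Both kinds of set are downward closed. THRESH is the case $U=V$, $a=0$, $Q=\{y:y_v\le\frac12\}$.

If $U=\emptyset$, check whether $a\in Q$. Otherwise choose the sets $W_i$ as follows. For parity, take $r=1$ and let $W_1$ be the vertices of highest priority in $U$. In general, take all singleton subsets of $U$. In both cases, one player wins all paths in $U$ that visit every $W_i$ infinitely often.

If that is Player 1, Lemma 9 shows that $\Theta_U(a)\in Q$ if and only if

$$\exists\text{ candidate }x:\quad x\in Q\ \wedge\ \big(x\ge F(x)\text{ on }U\big)\ \wedge\ \forall i\ \ \Theta_{U\setminus W_i}(x)\le x .$$

If it is Player 2, then $\Theta_U(a)\in Q$ if and only if

$$\forall\text{ candidates }x:\quad x\in Q\ \vee\ \big(x\not\le F(x)\text{ on }U\big)\ \vee\ \exists i\ \ \Theta_{U\setminus W_i}(x)\not\ge x .$$

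In each line, the last condition is an instance of the same problem with a smaller $U$. An alternating machine therefore makes at most $n$ recursive calls along any branch, and all candidates have denominator at most $K^n$. It runs in polynomial time, so THRESH is in PSPACE [8].

For parity there is no choice of $i$, and each priority contributes one quantifier block. The block is existential for an even priority and universal for an odd one. This gives the $\Sigma_k^P$ and $\Pi_k^P$ bounds. Büchi and co-Büchi objectives are the priority ranges $\{1,2\}$ and $\{0,1\}$.

By (∗), the thresholds for reaching $T$ are $\Theta_{V\setminus T}(0)$, computed for the objective that Player 1 always loses. The thresholds for staying in $U$ are $\Theta_U(1)$, computed for the objective that he always wins. Each needs one quantifier block, giving coNP and NP respectively.

Finally, let $\tau>0$ be rational, and let $x$ range over all real vectors in $[0,1]^V$ that agree with $a$ outside $U$. For $k$ priorities we obtain a polynomial-size sentence over the reals with $k$ quantifier blocks. For fixed $k$, such sentences are decidable in PSPACE [17].

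## 6. The lower bounds

Let $\tau\in[0,1]$ be arbitrary. We reduce from quantified Boolean formulas

$$\Phi=Q_1X_1\cdots Q_kX_k\ \psi .$$

The quantifiers alternate, each block $X_i$ has $m\ge1$ variables, and $\psi$ is in negation normal form. Number the variables $\xi_1,\dots,\xi_{km}$ in order.

### 6.1 Exact gates

An acyclic gadget *computes* a function if the equations $x_v=F_v(x)$ on the gadget, with $x_{\mathbf 0}=0$ and $x_{\mathbf 1}=1$, force its root to equal that function of its inputs.

**Lemma 10.** *There are gadgets of out-degree at most three that compute $\max(y,y')$, $\min(y,y')$, and $[\alpha y+\beta]$ for any rationals $\alpha>0$ and $\beta$. They can be built in polynomial time.*

*Proof.* The function $\kappa(y)=2y/(2-\tau+\tau y)$ is an increasing bijection of $[0,1]$, and

$$P(0,y)=\tfrac12\kappa(y),\qquad P(y,1)=\tfrac12\big(1+\kappa^{-1}(y)\big).$$

A vertex with charges $(0,1)$, whose successors are the inputs and $\mathbf 0$, therefore computes $\kappa(\max(y,y'))$. A vertex with charges $(1,0)$, whose successors are the inputs and $\mathbf 1$, computes $\kappa^{-1}(\min(y,y'))$. With a single input, these vertices compute $\kappa$ and $\kappa^{-1}$. Composing them gives $\max$ and $\min$.

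Without charges, the same single-input vertices compute $\kappa(y)/2$ and $(1+\kappa^{-1}(y))/2$. Composing gives $y/2$ and $(1+y)/2$, and hence $\frac12+2^{-j}y$ for any $j\ge1$.

Choose $j$ so that $\rho=2^j\alpha\ge2|\beta|+2$. Feed $\frac12+2^{-j}y$ into a vertex with one successor and charges $(\rho/2-\beta,\ \rho/2+\beta-1)$. This vertex computes $[\alpha y+\beta]$. ∎

### 6.2 Reading an assignment from one number

Let $J=[\frac14,\frac34]$ and $r_j=2^{-j-2}$. Define

$$C_0=\{\tfrac12\},\qquad C_j=\{c\pm r_j:c\in C_{j-1}\},$$

$$d_0(y)=y-\tfrac12,\qquad d_j(y)=|d_{j-1}(y)|-r_j .$$

For $c\in C_j$, put $I_c=[c-r_j,c+r_j]$. These $2^j$ intervals tile $J$, and the intervals of level $j+1$ are their halves.

By induction on $j$, we have $d_j(y)=\pm(y-c)$ on $I_c$, with a sign depending only on $c$. So on $J$ we have $|d_j|\le\frac14$, and $d_j$ vanishes exactly on $C_j$. It has opposite signs on the two open halves of each $I_c$.

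A point $y\in C_j$ *encodes* the assignment to $\xi_1,\dots,\xi_j$ in which $\xi_i$ is true if and only if $d_{i-1}(y)<0$. For $z\in C_j$ and $j'>j$, the points of $C_{j'}\cap I_z$ encode exactly the extensions of the assignment of $z$. They lie within distance $r_j-r_{j'}$ of $z$.

Our gates are monotone, so they cannot compute $d_j$ for $j\ge1$. They can, however, compute the two functions $d_j^\pm(y)=y\pm d_j(y)/2$ on $J$:

$$d_0^+=\tfrac32y-\tfrac14,\qquad d_0^-=\tfrac12y+\tfrac14,$$

$$d_j^+=\max(d_{j-1}^+,d_{j-1}^-)-\tfrac{r_j}2,\qquad d_j^-=\min(d_{j-1}^+,d_{j-1}^-)+\tfrac{r_j}2 .$$

For $y\in J$ all these values lie in $[\frac18,\frac78]$, so no truncation occurs. Put $\Gamma_j^+=\max(d_j^+,d_j^-)$ and $\Gamma_j^-=\min(d_j^+,d_j^-)$. For $y\in J$,

$$\Gamma_j^-(y)\le y\le\Gamma_j^+(y),\quad\text{and each equality holds exactly when }y\in C_j. \tag{5}$$

Build a circuit $f$ from $\psi$ by replacing $\xi_i$ with $d_{i-1}^+$, $\neg\xi_i$ with $d_{i-1}^-$, $\wedge$ with $\max$, and $\vee$ with $\min$. By induction on $\psi$, for $y\in C_{km}$,

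$$f(y)<y\ \text{ if the assignment of $y$ satisfies }\psi,\qquad f(y)>y\ \text{ otherwise.} \tag{6}$$

### 6.3 Quantifiers as fixed points

Put $\lambda_i=r_{im}$ and $\delta_i=\lambda_{i-1}-\lambda_i/2$.

The game has the sinks $\mathbf 0,\mathbf 1$ and an uncharged vertex $w_0$ with these two successors, whose threshold is $\frac12$. It also has vertices $w_1,\dots,w_k$ and $o_1,\dots,o_{k+1}$. Each of these is uncharged and has a single successor, the root of a gadget computing the right-hand side of its equation below.

$$\begin{aligned}
&o_{k+1}=f(w_k),\\
Q_i=\exists:\quad& w_i=\mathrm{clip}_i\big(\max(o_{i+1},\Gamma^+_{im}(w_i))\big), && o_i=[w_i-\delta_i],\\
Q_i=\forall:\quad& w_i=\mathrm{clip}_i\big(\min(o_{i+1},\Gamma^-_{im}(w_i))\big), && o_i=[w_i+\delta_i].
\end{aligned}$$

Here

$$\mathrm{clip}_i(t)=\max\big([w_{i-1}-\lambda_{i-1}],\ \min([w_{i-1}+\lambda_{i-1}],\,t)\big).$$

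The arena has polynomial size.

Give $w_1,\dots,w_k$ consecutive decreasing priorities, with the priority of $w_i$ even exactly when $Q_i=\exists$. Give all other non-sink vertices the priority of $w_k$. A path that reaches a sink is decided by that sink, and all other paths are decided by parity.

For $k\ge2$ this is a parity objective with $k$ priorities, since the sinks can be given suitable priorities in the same range. For $k=1$ it is the safety objective "avoid $\mathbf 1$" if $Q_1=\exists$, and the reachability objective "reach $\mathbf 0$" if $Q_1=\forall$. In every case it is prefix-independent.

Let $U_i$ be the set of all vertices other than $\mathbf 0,\mathbf 1,w_0,\dots,w_{i-1}$.

**Lemma 11.** *Let $1\le i\le k+1$. Suppose $a_{\mathbf 0}=0$, $a_{\mathbf 1}=1$ and $a_{w_{i-1}}=z\in C_{(i-1)m}$. Then $\Theta_{U_i}(a)_{o_i}<z$ if $Q_iX_i\cdots Q_kX_k\,\psi$ is true under the assignment of $z$, and $\Theta_{U_i}(a)_{o_i}>z$ otherwise. For $i\le k$, the distance from $z$ is at least $\lambda_i/2$.*

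*Proof.* We use downward induction on $i$. The case $i=k+1$ is (6).

Let $i\le k$ and $x^*=\Theta_{U_i}(a)$. For $t\in[0,1]$, let $a^t$ be $a$ with its $w_i$-coordinate replaced by $t$. Put

$$x^t=\Theta_{U_{i+1}}(a^t),\qquad g(t)=F_{w_i}(x^t).$$

The vector $x^t$ satisfies all gadget equations. So $g(t)$ is the right-hand side of the equation for $w_i$, evaluated at $x^t$. Because of the clipping, $g$ takes values in $I_z=[z-\lambda_{i-1},z+\lambda_{i-1}]\subseteq J$.

*Case $Q_i=\exists$.* The priority of $w_i$ is even and is the highest in $U_i$. So Lemma 9 applies with $r=1$ and $W_1=\{w_i\}$.

We claim that $x^*_{w_i}$ is the least $t$ with $g(t)\le t$. If $g(t)\le t$, then $x^t$ satisfies (4), so $x^*_{w_i}\le t$. Conversely, for $t=x^*_{w_i}$, condition (4) gives $x^t\le x^*$, and hence $g(t)\le F_{w_i}(x^*)=t$.

No point to the left of $I_z$ satisfies $g(t)\le t$, and the right endpoint of $I_z$ does. For any other $t\in I_z$, (5) gives

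$$g(t)\le t\iff t\in C_{im}\ \text{ and }\ x^t_{o_{i+1}}\le t .$$

By induction, this holds exactly when $t$ encodes a choice of $X_i$ that makes the remaining formula true.

If such a choice exists, then $x^*_{w_i}\le z+\lambda_{i-1}-\lambda_i$, so $x^*_{o_i}\le z-\lambda_i/2$. Otherwise $x^*_{w_i}=z+\lambda_{i-1}$, so $x^*_{o_i}=z+\lambda_i/2$.

*Case $Q_i=\forall$.* Symmetrically, $x^*_{w_i}$ is the greatest $t$ with $g(t)\ge t$. The points with this property are the left endpoint of $I_z$ and those $t\in C_{im}\cap I_z$ that make the remaining formula false.

If such a falsifying $t$ exists, then $x^*_{w_i}\ge z-\lambda_{i-1}+\lambda_i$, so $x^*_{o_i}\ge z+\lambda_i/2$. Otherwise $x^*_{w_i}=z-\lambda_{i-1}$, so $x^*_{o_i}=z-\lambda_i/2$. ∎

### 6.4 Completing the proof of Theorem 3

By (∗), freezing $\mathbf 0,\mathbf 1,w_0$ at their true thresholds $0,1,\frac12$ changes no threshold. Lemma 11 with $i=1$ therefore gives

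$$\theta_{o_1}\le\tfrac12-\tfrac{\lambda_1}2\ \text{ if $\Phi$ is true},\qquad \theta_{o_1}\ge\tfrac12+\tfrac{\lambda_1}2\ \text{ if $\Phi$ is false}.$$

Add a start vertex computing $[\frac12+(o_1-\frac12)/\lambda_1]$. Its threshold is $0$ if $\Phi$ is true and $1$ if $\Phi$ is false.

For fixed $k$, deciding $\Phi$ is $\Sigma_k^P$-complete when $Q_1=\exists$ and $\Pi_k^P$-complete when $Q_1=\forall$. For unbounded $k$ it is PSPACE-complete. A parity condition is both a Rabin and a Streett condition of polynomial size. This proves all the lower bounds in the table.

It remains to restrict the charges to $\{0,1\}$ when $\tau=0$. The max and min gates already comply. An uncharged vertex with two successors computes their average, so chains of such vertices produce any dyadic constant $c\in[0,1]$. Single-successor vertices with charges $(0,1)$, $(1,0)$ and $(1,1)$ compute $[2y]$, $[2y-1]$ and $[3y-1]$. The affine gates of the construction are then obtained as

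$$[y+c]=[2\operatorname{avg}(y,c)],\qquad [y-c]=[2\operatorname{avg}(y,1-c)-1],$$

$$\tfrac12y+\tfrac14=\operatorname{avg}(y,\tfrac12),\qquad [\tfrac32y-\tfrac14]=[3\operatorname{avg}(y,\tfrac12)-1].$$

The gate at the start vertex can be replaced by $m+2$ applications of $[3y-1]$. ∎

## 7. What remains open

By Theorem 1, Richman games without charging have a polynomial-time algorithm exactly when SSGs do. We do not decide whether they do. For $\tau>0$, our lower bounds do not match the known upper bounds. For mean-payoff objectives with charging, Theorem 2 shows that Richman thresholds are rationals of polynomial size, but we give no algorithm for computing them.
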